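\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\lalg}{\lambda^{\mathrm{alg}}}
\newcommand{\lan}{\lambda^{\mathrm{an}}}

\title[Twisted Hermitian-Einstein metrics]{Existence of twisted Hermitian-Einstein metrics with arbitrary twisting tensors}
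\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a holomorphic vector bundle over a compact Gauduchon manifold of dimension $n$. Wang, Yang and Yau solved the equation
$$\Lambda_{\omega_g}\left(\sqrt{-1}R^h\right)=\lambda h+P$$
for positive-definite $P$ and $\lambda<\lambda_E^-$. We determine when it is solvable in this range with no sign condition on $P$. The answer involves a slope $\lalg_P$ and a min-max constant $\lan_P$. If $n\le4$, a solution exists if and only if $\lambda>\lalg_P$ and $\lambda\ge\lan_P$. If $n\ge5$, the same criterion holds except at the single value $\lambda=\lan_P$, where it can fail and is replaced by a uniform inequality. For semi-positive $P$ we decide solvability for every real $\lambda$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the twisted Hermitian-Einstein equation
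\begin{equation}\label{E}
S^h:=\Lambda_{\omega_g}\left(\sqrt{-1}R^h\right)=\lambda h+P.
\end{equation}
Wang, Yang and Yau \cite{WYY26b} studied it as a common extension of the prescribed Hermitian-Yang-Mills tensor equation ($\lambda=0$, \cite{WYY26a,FWYY26}) and the Hermitian-Einstein equation ($P=0$, \cite{Don85,UY86,LY87}).

Throughout, $(M,\omega_g)$ is a compact connected Gauduchon manifold of dimension $n$, and $E$ is a holomorphic vector bundle of rank $r$. We write $\Herm(E)$ for the smooth Hermitian tensors in $\Gamma(M,E^*\otimes\bar E^*)$ and $\Herm^+(E)$ for the Hermitian metrics. Functions are integrated against the probability measure $\omega_g^n/\int_M\omega_g^n$. The slope of a coherent sheaf $\cF$ of positive rank is
$$\lambda_\cF=\frac{2\pi n\int_Mc_1^{\mathrm{BC}}(\cF)\wedge\omega_g^{n-1}}{\rk(\cF)\int_M\omega_g^n},$$
and $\lambda_E^-$ is the infimum of the slopes of the quotient sheaves of $E$ of positive rank. Our starting point is the following result.

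\begin{theorem}[{\cite[Theorem 1.1]{WYY26b}}]\label{A}
If $\lambda<\lambda_E^-$ and $P\in\Herm^+(E)$, then \eqref{E} has exactly one solution $h\in\Herm^+(E)$.
\end{theorem}

The existence of some metric with $S^h>\lambda h$ goes back to Li, Zhang and Zhang \cite{LZZ21}. For $\lambda=0$, Xiong, Yang and Yau \cite{XYY26a,XYY26b} weakened the positivity of $P$ to quasi-positivity, and they indicated the extension to other $\lambda$. They also solved the equation for general $P$ when ordered sub- and supersolutions are given. If $P$ is a sum of Hermitian squares of smooth sections of $E^*$, then \eqref{E} is a vortex equation of the type studied by Bradlow \cite{Bra91}. On K\"ahler manifolds, and for simple pairs, this case falls under the correspondence of Mundet i Riera \cite{Mun00}.

For line bundles, \eqref{E} is the Kazdan--Warner equation. In the negative case Kazdan and Warner \cite{KW74} proved that there is a critical constant for solvability, and Chen and Li \cite{CL03} solved the equation at that constant on Riemann surfaces. Higher dimensions were studied by Yu \cite{Yu24,Yu26}. We know of no intrinsic solvability criterion for indefinite $P$ in higher rank.

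We attach two constants to any $P\in\Herm(E)$, with the convention $\sup\emptyset=-\infty$. A coherent subsheaf $\cF\subset E$ is called \emph{$P$-isotropic} if $P(s,\bar s)=0$ for all its local sections $s$. Set
\begin{equation}
\lalg_P:=\sup\left\{\lambda_\cF\ \middle|\ 0\ne\cF\subset E\text{ is $P$-isotropic}\right\}.
\end{equation}
For $k\in\Herm^+(E)$ let
$$\mu(k):=\inf_{u\in\Herm^+(E)}\frac{\int_M\tr_kS^u}{\int_M\tr_ku}.$$
This number is finite and does not involve $P$. For a line bundle it is the lowest eigenvalue of the quadratic form $\int_M\left(4|\p\psi|^2+(\tr_kS^k)\psi^2\right)$; both facts follow from Lemma \ref{trace}. Set
\begin{equation}
\lan_P:=\sup\left\{\mu(k)\ \middle|\ k\in\Herm^+(E),\ \int_M\tr_kP<0\right\}.
\end{equation}
Our main result shows that these two constants govern the equation.

\begin{thm}\label{main}
Let $P\in\Herm(E)$ be arbitrary and let $\lambda<\lambda_E^-$.
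\begin{enumerate}
\item If \eqref{E} has a solution, then
\begin{equation}\label{crit}
\lambda>\lalg_P\quad\text{and}\quad\lambda\ge\lan_P.
\end{equation}
\item If $\lambda>\lalg_P$ and $\lambda>\lan_P$, then \eqref{E} has a solution.
\item If $n\le4$, then \eqref{E} has a solution if and only if \eqref{crit} holds.
\item For every $n\ge5$ and $r\ge1$, there is an example on a flat torus in which \eqref{crit} holds and \eqref{E} has no solution.
\end{enumerate}
\end{thm}

\noindent For positive or quasi-positive $P$, both constants equal $-\infty$. In rank one, the dividing dimension $n=5$ already appears in \cite[Theorem 1.6]{Yu26}, and we claim no priority for it in that case.

The first ingredient of the proof is a duality argument. It also yields a criterion valid in all dimensions, including at the value $\lambda=\lan_P$.

\begin{thm}\label{uniform}
Let $P\in\Herm(E)$ and $\lambda<\lambda_E^-$. The following are equivalent.
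\begin{enumerate}
\item Equation \eqref{E} has a solution.
\item There is a subsolution, that is, a metric $h_*$ with $S^{h_*}\le\lambda h_*+P$.
\item There is a metric $h_*$ such that, for all $k\in\Herm^+(E)$,
\begin{equation}\label{unif}
\int_M\tr_kP\ \ge\ \inf_{u\ge h_*}\int_M\tr_k\left(S^u-\lambda u\right).
\end{equation}
\end{enumerate}
In this case there is a largest solution, and it dominates every subsolution. The tensors $P$ for which \eqref{E} is solvable form a convex cone.
\end{thm}

\noindent The implication from (2) to (1) is the twisted form of \cite[Corollary 1.4]{XYY26a}.

Let us describe the proof of Theorem \ref{main}. The map $h\mapsto S^h$ is convex and homogeneous. Using this, we show that $\lambda\ge\lan_P$ allows one to solve \eqref{E} with $P$ replaced by $P+h_0/m$. The difficulty is to bound the solutions $h_m$ from below. Their mean curvature has no a priori bound on either side, so the method of Uhlenbeck and Yau does not apply to them directly. We apply it instead to the \emph{difference} of the solutions for two values of $\lambda$, which is a metric with mean curvature at least $\lambda$. Degeneration then produces a $P$-isotropic subsheaf of slope at least $\lambda$. At $\lambda=\lan_P$ no smaller value of $\lambda$ is available, and we use estimates for the linearized operator.

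As an application, we settle the semi-positive case for all $\lambda$.

\begin{thm}\label{semi}
Let $P\ge0$ and $\lambda\in\mathbb R$. Then \eqref{E} has a solution if and only if there is a holomorphic splitting $E=E'\oplus E''$ such that
\begin{enumerate}
\item $E'=0$, or $\lalg_{P|_{E'}}<\lambda<\lambda_{E'}^-$;
\item $E''=0$, or $E''$ is $P$-isotropic and polystable of slope $\lambda$.
\end{enumerate}
If $\lambda<\lambda_E^-$, there is at most one solution.
\end{thm}

We also find the exact hypothesis under which the conclusion of Theorem \ref{A} holds, and a bundle version of the integral condition of Kazdan and Warner.

\begin{cor}\label{cor}
Let $P\in\Herm(E)$.
\begin{enumerate}
\item Equation \eqref{E} is solvable for every $\lambda<\lambda_E^-$ if and only if $P\ge0$ and $E$ has no nonzero $P$-isotropic subsheaf. The solutions are then unique.
\item Let $E$ be stable, with Hermitian-Einstein metric $k$. Then \eqref{E} is solvable for some $\lambda<\lambda_E$ if and only if $\int_M\tr_kP>0$.
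\end{enumerate}
\end{cor}

\noindent The condition in (1) can hold when $P$ has rank at most one everywhere. An example is $P(s,\bar s)=\chi\,|\sum_j\bar z_1^{\,j-1}s_j|^2$ in a local holomorphic frame, where $\chi\ge0$ is a nonzero bump function.

\begin{remark}
For indefinite $P$, uniqueness fails already when $n=r=1$ \cite{DL95}. We do not treat $\lambda\ge\lambda_E^-$ unless $P\ge0$. That range contains the Nirenberg problem on $S^2$, with $-P$ as the prescribed curvature, and Theorem \ref{uniform} is false there. Indeed, the equation is solvable for $P=-1$, while the obstruction of \cite{KW74} excludes $P=-(2+x_3)/3\ge-1$.
\end{remark}

\section{A comparison principle and proof of Theorem \ref{uniform}}

We first fix notation. In a local holomorphic frame, $u\in\Herm(E)$ is a Hermitian matrix, and we write $u(s)=s^*us$. For a metric $k$, the product $k^{-1}u$ is an endomorphism with trace $\tr_ku$. A sum over $i$ denotes contraction with $\omega_g$, written in coordinates that are orthonormal at the point considered. Thus $\Delta=\sum_i\p_i\p_{\bar i}$ on functions, and $\int_M\Delta\varphi=0$ by the Gauduchon condition. Put
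$$A_i^h=h^{-1}\p_ih,\qquad K^h=h^{-1}S^h=-\sum_i\p_{\bar i}A_i^h,\qquad G_\lambda(h)=S^h-\lambda h.$$
If $\nabla^k$ is the Chern connection of $k$ and $\Psi=k^{-1}h$, then
\begin{equation}\label{basic}
A_i^h-A_i^k=\Psi^{-1}\nabla_i^k\Psi,\qquad\int_M\tr_hG_\lambda(h)=r(\lambda_E-\lambda).
\end{equation}
Whenever $\lambda<\lambda_E^-$ is given, we use Theorem \ref{A} to fix a metric $h_0$ with $G_\lambda(h_0)>0$. Unmarked norms refer to $h_0$. We also quote a compactness theorem, which involves no sign condition.

\begin{theorem}[{\cite[Theorem 1.4]{WYY26b}}]\label{B}
Suppose that $C^{-1}h_0\le h_m\le Ch_0$ and that $G_\lambda(h_m)\to P$ smoothly. Then a subsequence of $\{h_m\}$ converges smoothly to a solution of \eqref{E}.
\end{theorem}

The next inequality is due to Uhlenbeck and Yau \cite{UY86}.

\begin{lemma}\label{trace}
Let $k,v\in\Herm^+(E)$, $W=v^{-1}k$ and $0<\sigma\le1$. Then
\begin{equation}\label{UY}
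\frac1\sigma\Delta\tr W^\sigma\ge\left|W^{-\sigma/2}\bp W^\sigma\right|_k^2+\tr\left((K^v-K^k)W^\sigma\right),
\end{equation}
with equality if $\sigma=1$. In particular, $S^v\ge\nu v$ implies $\mu(v)\ge\nu$.
\end{lemma}

\begin{proof}
We have $K^v-K^k=\sum_i\p_{\bar i}(\nabla_i^kW\cdot W^{-1})$ and $\sigma^{-1}\p_i\tr W^\sigma=\tr(\nabla_i^kW\cdot W^{-1}W^\sigma)$. In a $k$-unitary basis with $W=\operatorname{diag}(x_a)$, this gives
$$\frac1\sigma\Delta\tr W^\sigma-\tr\left((K^v-K^k)W^\sigma\right)=\sum_{a,b}x_a^{-1}d_{ab}|(\bp W)_{ab}|^2,$$
where $d_{ab}$ is the divided difference of $x^\sigma$ at $x_a,x_b$. Now $(\bp W^\sigma)_{ab}=d_{ab}(\bp W)_{ab}$ and $0<d_{ab}\le x_a^{\sigma-1}$, which proves \eqref{UY}. For the last claim, integrate with $\sigma=1$ and note that $\tr(K^kW)=\tr_vS^k$.
\end{proof}

The linearization of $S^h=\sum_i(-\p_i\p_{\bar i}h+\p_{\bar i}h\,h^{-1}\p_ih)$ is
$$L_hu=\sum_i\left(-\p_i\p_{\bar i}u+\p_{\bar i}u\,A_i+A_i^*\p_iu-A_i^*uA_i\right),\qquad A=A^h.$$
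Completing the square, we find for every metric $k$ that
\begin{equation}\label{square}
S^k=L_hk+\sum_iT_i^*kT_i,\qquad T_i=A_i^h-A_i^k.
\end{equation}
Thus $L_hk\le S^k$ and $L_hh=S^h$. Writing $S^{h+k}=L_{h+k}h+L_{h+k}k$, we obtain
\begin{equation}\label{subadd}
G_\lambda(h+k)\le G_\lambda(h)+G_\lambda(k).
\end{equation}
For a local holomorphic section $s$ and $u\in\Herm(E)$, direct expansion gives
\begin{gather}
\Delta\big(h(s)\big)=|\nabla^hs|_h^2-S^h(s),\label{boch}\\
(L_hu)(s)=-\Delta\big(u(s)\big)\quad\text{at each point where }\nabla^hs=0.\label{jet}
\end{gather}
Every $e\in E_x$ extends to such a section with $\nabla^hs(x)=0$. We denote by $L_h^*$ the adjoint of $L_h$ for the inner product $\langle u,u'\rangle_h=\int_M\tr(h^{-1}uh^{-1}u')$.

\begin{defn}
A metric $h$ is \emph{$\lambda$-admissible} if $(L_h-\lambda)v>0$ for some metric $v$.
\end{defn}

This condition is open in $h$, and it persists when $\lambda$ decreases. It holds with $v=h$ if $G_\lambda(h)>0$. Hence the next result extends the comparison principle of \cite[Theorem 1.3]{WYY26b}.

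\begin{prop}\label{comp}
Let $h$ be $\lambda$-admissible.
\begin{enumerate}
\item The operator $L_h-\lambda$ is invertible. Its inverse preserves semi-positivity and positivity, and $(L_h^*-\lambda)^{-1}$ preserves semi-positivity.
\item If $k$ is a metric with $G_\lambda(k)\le G_\lambda(h)$, then $k\le h$. If $G_\lambda(k)<G_\lambda(h)$, then $k<h$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v$ be as in the definition and let $u\in\Herm(E)$. Take the least $t\in\mathbb R$ with $u+tv\ge0$, and a nonzero $e\in E_x$ with $(u+tv)(e)=0$. Extend $e$ to $s$ as in \eqref{jet}. The function $(u+tv)(s)$ has a minimum at $x$, so
$$\big((L_h-\lambda)u\big)(e)+t\big((L_h-\lambda)v\big)(e)\le0.$$
Therefore $(L_h-\lambda)u\ge0$ forces $t\le0$, and $(L_h-\lambda)u>0$ forces $t<0$. In particular $L_h-\lambda$ is injective. It has the symbol of a Laplacian, hence index zero, so it is invertible. The statement for $L_h^*$ follows because the cone of semi-positive tensors is self-dual. Finally, \eqref{square} gives $(L_h-\lambda)(h-k)\ge G_\lambda(h)-G_\lambda(k)$, which proves (2).
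\end{proof}

Kazdan and Warner \cite{KW74} observed that their equation is solvable only if a certain linear equation has a positive solution. The constant $\lan_P$ controls a whole family of conditions of this kind.

\begin{lemma}\label{dual}
Let $\lan_P\le\lambda<\lambda_E^-$ and let $h$ be $\lambda$-admissible. Then $(L_h-\lambda)^{-1}P\ge0$. If \eqref{unif} holds for all $k$, then $(L_h-\lambda)^{-1}P\ge h_*$.
\end{lemma}

\begin{proof}
Let $\rho\in\Herm^+(E)$ and $q=(L_h^*-\lambda)^{-1}\rho\ge0$. For $\eps>0$ define a metric $k$ by $k^{-1}=h^{-1}qh^{-1}+\eps h_0^{-1}$. Since $\mu(h_0)\ge\lambda$, every metric $u$ satisfies
\begin{equation}\label{test}
\int_M\tr_kG_\lambda(u)\ge\langle q,G_\lambda(u)\rangle_h\ge\langle q,(L_h-\lambda)u\rangle_h=\langle\rho,u\rangle_h.
\end{equation}
The right side is at least $c\int_M\tr_ku$, with $c>0$ independent of $u$. Thus $\mu(k)>\lambda\ge\lan_P$, and so $\int_M\tr_kP\ge0$. As $\eps\to0$, this integral tends to $\langle q,P\rangle_h=\langle\rho,(L_h-\lambda)^{-1}P\rangle_h$. The first claim follows because $\rho$ is arbitrary. Under \eqref{unif}, inequality \eqref{test} gives $\int_M\tr_kP\ge\langle\rho,h_*\rangle_h$, and the second claim follows in the same way.
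\end{proof}

\begin{prop}\label{approx}
Let $\lan_P\le\lambda<\lambda_E^-$. For each $R\in\Herm(E)$ with $R>P$, there is a $\lambda$-admissible metric $h$ with $G_\lambda(h)=R$.
\end{prop}

\begin{proof}
Put $Q=G_\lambda(h_0)$ and choose $\delta,N>0$ with $P+\delta Q\le R\le NQ$. Let $I$ be the set of $t\in[0,1]$ for which
$$G_\lambda(h)=R_t:=(1-t)NQ+tR$$
has a $\lambda$-admissible solution. The metric $Nh_0$ shows that $0\in I$. By Proposition \ref{comp}, the implicit function theorem and elliptic regularity, $I$ is open.

Let $h$ be such a solution and put $v=(L_h-\lambda)^{-1}Q$. We have $(L_h-\lambda)h_0\le Q$ and $(L_h-\lambda)(h-\delta v)=R_t-\delta Q\ge P$. Proposition \ref{comp} and Lemma \ref{dual} give
$$\delta h_0\le\delta v\le h\le Nh_0,$$
where the last inequality is comparison with the admissible metric $Nh_0$.

Now let $t_j\in I$ tend to $t$. By Theorem \ref{B}, a subsequence of the solutions converges smoothly to a solution $h$ for $R_t$. By the Schauder estimates, a further subsequence of the tensors $v$ converges to some $v\ge h_0$ with $(L_h-\lambda)v=Q$. So $h$ is $\lambda$-admissible and $I$ is closed. Hence $1\in I$.
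\end{proof}

When $\lan_P\le\lambda<\lambda_E^-$, we therefore have $\lambda$-admissible metrics $h_m$, $m\ge1$, with
\begin{equation}\label{hm}
G_\lambda(h_m)=P_m:=P+h_0/m.
\end{equation}
By Proposition \ref{comp}, they decrease with $m$ and dominate every subsolution. If they are uniformly bounded below by a metric, then Theorem \ref{B} shows that their limit solves \eqref{E}.

\begin{proof}[Proof of Theorem \ref{uniform}]
Clearly (1) implies (2). Taking $u=h_*$ shows that (2) implies (3). Assume (3). If $\mu(k)>\lambda$, the right side of \eqref{unif} is nonnegative, so $\lan_P\le\lambda$. The metrics \eqref{hm} thus exist, and by Lemma \ref{dual},
$$h_m=(L_{h_m}-\lambda)^{-1}P_m\ge(L_{h_m}-\lambda)^{-1}P\ge h_*.$$
Their limit is a solution that dominates every subsolution. The last assertion follows from (2), \eqref{subadd} and the homogeneity of $G_\lambda$.
\end{proof}

\section{Isotropic subsheaves and proof of Theorem \ref{main}(1) and (2)}

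We use the following facts from \cite{UY86}; see \cite{LY87,LT95} for Gauduchon metrics. A saturated subsheaf $\cF\subset E$ is a subbundle outside an analytic set of codimension at least two. Its orthogonal projection $\pi$ for a metric $k$ satisfies
\begin{equation}\label{weak}
\pi\in W^{1,2},\qquad\pi=\pi^*=\pi^2,\qquad(1-\pi)\bp\pi=0,
\end{equation}
and
\begin{equation}\label{CW}
\rk(\cF)\lambda_\cF=\int_M\left(\tr(K^k\pi)-|\bp\pi|_k^2\right).
\end{equation}
Conversely, every $\pi$ satisfying \eqref{weak} comes from a saturated subsheaf. If $\bp\pi=0$, then $E=\cF\oplus\cF^\perp$ holomorphically.

\begin{lemma}\label{attain}
If $\lalg_P>-\infty$, it is attained by a saturated $P$-isotropic subsheaf. The constant $\lambda_E^-$ is attained by a torsion-free quotient.
\end{lemma}

\begin{proof}
Saturation does not decrease the slope, and it preserves isotropy because $P$ is continuous. Take saturated isotropic subsheaves of a fixed rank whose slopes tend to the supremum for that rank. By \eqref{CW}, their projections are bounded in $W^{1,2}$. A subsequence converges weakly and almost everywhere. The limit satisfies \eqref{weak}, has the same rank and is isotropic. By \eqref{CW} and lower semicontinuity, it realizes the supremum. This proves the first claim. The second follows by applying the argument with $P=0$ to the kernels of quotient maps.
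\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $h$ be a solution. If $\int_M\tr_kP<0$, then testing with $u=h$ gives $\mu(k)<\lambda$. So $\lan_P\le\lambda$.

Let $\cF\ne0$ be saturated and $P$-isotropic. Formula \eqref{CW} for $h$ reads
$$\rk(\cF)(\lambda_\cF-\lambda)=-\int_M|\bp\pi|_h^2.$$
If $\lambda_\cF\ge\lambda$, then $\cF$ is a direct summand of slope $\lambda$. It is then a quotient of $E$, contrary to $\lambda<\lambda_E^-$. Lemma \ref{attain} now gives $\lalg_P<\lambda$.
\end{proof}

The next proposition describes how solutions can degenerate. Its curvature hypothesis is placed on auxiliary metrics $v_m$, which need only be comparable with $h_m$ in an integral sense.

\begin{prop}\label{degen}
Let $h_m,v_m$ be metrics and let $\lambda,\nu\in\mathbb R$. Put
$$t_m=\sup_M\tr_{v_m}h_0,\qquad X_m=t_m^{-1}h_m^{-1}h_0,\qquad\theta_m=\tr_{v_m}h_m+\tr_{h_m}v_m.$$
Assume that
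\begin{enumerate}
\item[(a)] $P_m:=G_\lambda(h_m)\to P$ uniformly, and $h_m\le Ch_0$;
\item[(b)] $S^{v_m}\ge\nu v_m$ and $t_m\to\infty$;
\item[(c)] $\|\theta_m\|_{L^1}+\|X_m\|_{L^3}\le C$.
\end{enumerate}
Then there is a nonzero saturated $P$-isotropic subsheaf $\cF$ with $\lambda_\cF\ge\nu$. Let $\pi$ be its $h_0$-orthogonal projection. Along a subsequence, $(1-\pi)X_m\to0$ in $L^2$, while $X_m$ does not tend to zero in measure.
\end{prop}

\begin{proof}
We pass to subsequences freely. Put $W_m=t_m^{-1}v_m^{-1}h_0$. As $h_0$-Hermitian endomorphisms,
\begin{equation}\label{XW}
0<W_m\le1,\qquad\theta_m^{-1}W_m\le X_m\le\theta_mW_m.
\end{equation}

\emph{Step 1: the subsheaf.} This step follows \cite{UY86}. Since $W_m^\sigma$ is also positive and $v_m$-Hermitian, (b) and \eqref{UY} give
\begin{equation}\label{Wm}
\frac1\sigma\Delta\tr W_m^\sigma\ge\left|W_m^{-\sigma/2}\bp W_m^\sigma\right|^2-\tr\left((K^{h_0}-\nu)W_m^\sigma\right).
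\end{equation}
For $\sigma=1$, the mean value inequality yields $1=\sup\tr W_m\le C\int_M\tr W_m$. Integrating \eqref{Wm} bounds $W_m^\sigma$ in $W^{1,2}$, uniformly in $m$ and $\sigma$. Hence $W_m\to W\ne0$ in $L^2$ and almost everywhere.

Let $\pi$ be the projection onto the image of $W$. Then $W_m^\sigma\to W^\sigma$ as $m\to\infty$, and $W^\sigma\to\pi$ as $\sigma\to0$, both almost everywhere and weakly in $W^{1,2}$. For $\eps>0$, \eqref{Wm} implies
$$\int_M\left|(W_m^\sigma+\eps)^{-1/2}\bp W_m^\sigma\right|^2\le\int_M\tr\left((K^{h_0}-\nu)W_m^\sigma\right).$$
The weights are bounded and converge almost everywhere. Taking both limits, we get
$$\frac1{1+\eps}\int_M|\pi\bp\pi|^2+\frac1\eps\int_M|(1-\pi)\bp\pi|^2\le\int_M\tr\left((K^{h_0}-\nu)\pi\right).$$
Letting $\eps\to0$ shows that $\pi$ satisfies \eqref{weak}. It defines a saturated subsheaf $\cF\ne0$, and $\lambda_\cF\ge\nu$ by \eqref{CW}.

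By \eqref{XW} and (c), $(1-\pi)X_m(1-\pi)\to0$ in measure. Since
$$|(1-\pi)X_m|^2\le|X_m|\tr\big((1-\pi)X_m(1-\pi)\big),$$
also $(1-\pi)X_m\to0$ in measure. The $L^3$ bound upgrades this to convergence in $L^2$. If $X_m$ tended to zero in measure, so would $W_m\le\theta_mX_m$, contrary to $W\ne0$.

\emph{Step 2: $P$ is semi-positive on $\cF$.} Put $H_m=h_0^{-1}h_m$. Then $H_m\le\theta_m(t_mW_m)^{-1}$, so $|H_m^{1/2}W_m|^2\le\theta_m/t_m$. As $H_m$ is bounded, $H_m^{1/2}W\to0$ in $L^2$, and we may assume convergence almost everywhere. For a local holomorphic section $s$ of $\cF$, it follows that $h_m(s)\to0$ almost everywhere, and hence in $L^1_{\mathrm{loc}}$. By \eqref{boch},
$$-\Delta\big(h_m(s)\big)\le\lambda h_m(s)+P_m(s).$$
Passing to the limit in distributions gives $P(s)\ge0$. Thus $B:=\pi\hat P\pi\ge0$, where $\hat P=h_0^{-1}P$.

\emph{Step 3: $P$ vanishes on $\cF$.} We have $K^{h_m}=\lambda+t_mX_mh_0^{-1}P_m$. Integrating \eqref{UY} with $v=h_m$, $k=h_0$ and $\sigma=1$ gives
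$$t_m\int_M\tr\left(X_mh_0^{-1}P_mX_m\right)\le\int_M\tr\left((K^{h_0}-\lambda)X_m\right)\le C.$$
Hence $\limsup\int_M\tr(X_m\hat PX_m)\le0$. Since $(1-\pi)X_m\to0$ in $L^2$, we may replace $\hat P$ by $B$ here. So $B^{1/2}X_m\to0$ in $L^2$, and
$$0\le\tr(BW_m)\le\theta_m\tr(BX_m)\to0\quad\text{in measure}.$$
Therefore $\tr(BW)=0$ almost everywhere. As $W$ is positive-definite on the image of $\pi$, we conclude that $B=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Choose $c>0$ with $\lambda-c>\lan_P$. Let $h_m$ be as in \eqref{hm}. Proposition \ref{approx} also gives metrics $h_m'$ with $G_{\lambda-c}(h_m')=P_m$. Then $G_\lambda(h_m')=P_m-ch_m'<G_\lambda(h_m)$. By Proposition \ref{comp} and \eqref{subadd},
$$v_m:=h_m-h_m'>0,\qquad G_\lambda(v_m)\ge ch_m'>0.$$
From \eqref{basic} we get $c\int_M\tr_{v_m}h_m'\le r(\lambda_E-\lambda)$. Since $v_m\le h_m$, we have $\theta_m\le2r+\tr_{v_m}h_m'$ and $X_m\le1$. So conditions (a) and (c) of Proposition \ref{degen} hold.

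If $t_m$ were unbounded, that proposition with $\nu=\lambda$ would give $\lalg_P\ge\lambda$. Hence $t_m\le C$, and $h_m\ge v_m\ge C^{-1}h_0$. The limit of $h_m$ solves \eqref{E}.
\end{proof}

\section{A priori estimates}

This section contains the estimates for admissible metrics that are needed at $\lambda=\lan_P$.

Write $\Delta=\Delta_0+\xi$, where $\Delta_0$ is a constant multiple of the Laplace--Beltrami operator and $\xi$ is a real vector field. The Gauduchon condition says that $\xi$ is divergence-free. Computing in a frame with $h=1$ and $\p h=0$ at a given point, one finds
\begin{equation}\label{box}
h^{-1}L_h(h\psi)=-\Box\psi+\tfrac12(K^h\psi+\psi K^h),\qquad\Box=\tfrac12\sum_i(\nabla_i^h\nabla_{\bar i}^h+\nabla_{\bar i}^h\nabla_i^h).
\end{equation}
The operator $\Box$ is the corresponding multiple of the rough Laplacian plus $\nabla_\xi^h$. Hence
$$L_h=L_h^0-\nabla_\xi^h,\qquad L_h^*=L_h^0+\nabla_\xi^h,$$
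with $L_h^0$ self-adjoint. Formula \eqref{jet} remains true if the pair $(L_h,\Delta)$ is replaced by $(L_h^0,\Delta_0)$ or by $(L_h^*,\Delta_0-\xi)$.

For scalar equations, estimates of the following kind in the presence of a drift were used by Cowan and Ghoussoub \cite{CG08}.

\begin{lemma}\label{coerc}
There is a constant $C_0\ge0$, depending only on $\omega_g$, such that
$$\langle(L_h-\lambda)u,u\rangle_h\ge-C_0\langle u,u\rangle_h$$
for every $\lambda$-admissible $h$ and every $u\in\Herm(E)$.
\end{lemma}

\begin{proof}
Choose metrics $v_1,v_2$ with $(L_h-\lambda)v_1>0$ and $(L_h^*-\lambda)v_2>0$. By Proposition \ref{comp}, we may take $v_2=(L_h^*-\lambda)^{-1}h+\eps h$ with $\eps>0$ small. It suffices to bound from below each eigenvalue $\kappa$ of $L_h^0-\lambda$.

Let $u$ be an eigentensor, and let $e\in E_x$ maximize $u(e)^2/\big(v_1(e)v_2(e)\big)$ among all nonzero vectors of $E$. Changing the sign of $u$, we may assume $u(e)>0$. Extend $e$ to $s$ as in \eqref{jet}, and put $\varphi_0=\log u(s)$ and $\varphi_j=\log v_j(s)$ for $j=1,2$. At $x$,
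\begin{gather*}
\kappa+\lambda=-\Delta_0\varphi_0-|\p\varphi_0|^2,\\
-\Delta_0\varphi_1\ge\lambda+|\p\varphi_1|^2+\xi\varphi_1,\qquad-\Delta_0\varphi_2\ge\lambda+|\p\varphi_2|^2-\xi\varphi_2.
\end{gather*}
The function $\varphi_0-\frac12(\varphi_1+\varphi_2)$ has a local maximum at $x$. Therefore
$$\kappa\ge\tfrac14|\p(\varphi_1-\varphi_2)|^2+\tfrac12\xi(\varphi_1-\varphi_2)\ge-C_0.\qedhere$$
\end{proof}

We next adapt to bundles the test function argument of Crandall and Rabinowitz \cite{CR75}.

\begin{prop}\label{Lp}
Let $h$ be $\lambda$-admissible and put $f=h^{-1}h_0$.
\begin{enumerate}
\item For $1\le p<4n/(n-1)$ we have $\|f\|_{L^p}\le C\|f\|_{L^1}$, where $C=C(\omega_g,h_0,\lambda,p)$.
\item If $n\le4$ and $\|f\|_{L^1}+\sup|G_\lambda(h)|\le C_1$, then $\sup|f|\le C(\omega_g,h_0,\lambda,C_1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\varphi=|f|=(\tr f^2)^{1/2}$. For a smooth real function $\eta$, formula \eqref{box} and integration by parts give
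$$\langle(L_h-\lambda)(\eta h_0),\eta h_0\rangle_h=\langle(L_h-\lambda)h_0,\eta^2h_0\rangle_h+\int_M\varphi^2\left(|\p\eta|^2-\eta\,\xi\eta\right).$$
Apply \eqref{square} with $k=h_0$. Here $T_if=-\nabla_i^{h_0}f$ by \eqref{basic}, and $|\p_i\varphi|\le|\nabla_i^{h_0}f|$. Hence
$$\langle(L_h-\lambda)h_0,\eta^2h_0\rangle_h\le\int_M\eta^2\Big(C\varphi^2-\sum_i|T_if|^2\Big)\le\int_M\eta^2\left(C\varphi^2-|\p\varphi|^2\right).$$
Take $\eta=\varphi^{\beta-1}$ with $1\le\beta<2$. Then $\varphi^2\eta\,\xi\eta$ is a constant multiple of $\xi(\varphi^{2\beta})$, so its integral vanishes. Lemma \ref{coerc} now yields
$$\beta(2-\beta)\int_M\varphi^{2\beta-2}|\p\varphi|^2\le C\int_M\varphi^{2\beta}.$$
By the Sobolev inequality for $\varphi^\beta$, we have $\|\varphi\|_{L^p}\le C\|\varphi\|_{L^{2\beta}}$ for $p=2\beta n/(n-1)$, and for every finite $p$ if $n=1$. Interpolating $L^{2\beta}$ between $L^1$ and $L^p$ proves (1).

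If $n\le4$, we may choose $p>n$ in (1). By \eqref{UY},
$$\Delta\tr f\ge-C(1+\varphi)\tr f.$$
The coefficient is bounded in $L^p$, and $p$ exceeds half the real dimension. Moser iteration proves (2).
\end{proof}

Lemma \ref{coerc} loses the constant $C_0$, which is too much for a comparison of slopes. The next lemma compensates for this loss.

\begin{lemma}\label{log}
Let $h,v,u$ be metrics with $(L_h-\lambda)v\ge0$ and $-C_1u\le G_\lambda(u)\le C_1u$. Let $x_1\le\dots\le x_r$ be the eigenvalues of $\Psi=v^{-1}h$, with $h$-orthonormal eigenvectors $e_a$. For a constant $\tau>0$ put
\begin{gather*}
y=\sum_a\frac{x_a}{(1+\tau x_a)^2}u(e_a),\qquad J=\frac1y\sum_a\frac{x_a}{(1+\tau x_a)^2}G_\lambda(u)(e_a),\\
\varrho=\frac1y\sum_a\frac{\tau^2x_a^3}{(1+\tau x_a)^3}u(e_a).
\end{gather*}
Then, with $C$ depending only on $\omega_g$, $r$, $\lambda_E-\lambda$ and $C_1$,
\begin{gather}
\Big\|\log x_a-\int_M\log x_a\Big\|_{L^1}+\Big\|\log y-\int_M\log y\Big\|_{L^1}\le C,\label{osc}\\
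\int_MJ\ge-C\int_M\min(1,\varrho).\label{J}
\end{gather}
\end{lemma}

\begin{proof}
Let $\dagger$ denote the $v$-adjoint and put $T_i=\Psi^{-1}\nabla_i^v\Psi$. By \eqref{square},
\begin{equation}\label{ric}
K^v-\lambda\ge\sum_iT_i^\dagger T_i.
\end{equation}
So $\int_M|T|_v^2\le r(\lambda_E-\lambda)$. The functions $x_a$ are Lipschitz. For a $v$-unit eigenvector $e$ with eigenvalue $x_a$, we have $\langle(\nabla_i^v\Psi)e,e\rangle_v=x_a\langle T_ie,e\rangle_v$. First-order perturbation of eigenvalues thus gives $|d\log x_a|\le C|T|_v$ almost everywhere. The Poincar\'e inequality bounds the first term of \eqref{osc}.

Regard $\gamma=(1+\tau\Psi)^{-1}$ as a section of the Hermitian holomorphic bundle $\operatorname{Hom}((E,v),(E,u))$. In the rest of the proof we use the metric and Chern connection $\nabla$ of this bundle. The vectors $\sqrt{x_a}\,e_a$ are $v$-orthonormal, so
$$y=|\gamma|^2,\qquad yJ=\langle(K^u-\lambda)\gamma,\gamma\rangle,\qquad y\varrho=|(1-\gamma)\gamma^{1/2}|^2.$$
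Put $\alpha_{\bar i}=\langle\nabla_{\bar i}\gamma,\gamma\rangle/y$, $\beta_i=\langle\nabla_i\gamma,\gamma\rangle/y$ and $D\alpha=\sum_i\p_i\alpha_{\bar i}$. Then $\p_i\log y=\beta_i+\overline{\alpha_{\bar i}}$. Using $\sum_i[\nabla_i,\nabla_{\bar i}]\gamma=K^u\gamma-\gamma K^v$, we compute
\begin{align*}
Z&:=2\operatorname{Re}D\alpha-\Delta\log y=\sum_i(\p_i\alpha_{\bar i}-\p_{\bar i}\beta_i)\\
&=\frac{\langle K^u\gamma-\gamma K^v,\gamma\rangle+|\bp\gamma|^2-|\nabla^{1,0}\gamma|^2}{y}+|\beta|^2-|\alpha|^2.
\end{align*}
Let $Y_i=\gamma T_i^\dagger$. Since $T_i^\dagger=(\p_{\bar i}\Psi)\Psi^{-1}$, we have $\p_{\bar i}\gamma=-Y_i(1-\gamma)$. By \eqref{ric} and the inequality $1-(1-\gamma)^2\ge\gamma$,
$$\langle\gamma(K^v-\lambda),\gamma\rangle-|\bp\gamma|^2\ge|Y|^2-|Y(1-\gamma)|^2\ge|Y\gamma^{1/2}|^2.$$
Put $\zeta=|Y\gamma^{1/2}|/\sqrt y$. The Cauchy--Schwarz inequality gives $|\beta|^2\le|\nabla^{1,0}\gamma|^2/y$ and $|\alpha|\le\zeta\sqrt\varrho$. We conclude that
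\begin{equation}\label{Z}
Z+|\alpha|^2+\zeta^2\le J\le C_1,\qquad|\alpha|\le(|\alpha|+\zeta)\min(1,\sqrt\varrho).
\end{equation}
By Stokes' theorem and the Gauduchon condition, $|\int_MZ|\le C\int_M|\alpha|$. Integrating \eqref{Z} and applying Young's inequality gives \eqref{J}, and also $\|\alpha\|_{L^2}\le C$.

Since $Z\le C_1$ and $|\int_MZ|\le C$, we have $\|Z\|_{L^1}\le C$. Given a smooth function $\varphi$ with $|\varphi|\le1$, solve $\Delta^*\chi=\varphi-\int_M\varphi$ with $\|\chi\|_{C^1}\le C$. Then
$$\int_M\varphi\Big(\log y-\int_M\log y\Big)=\int_M\chi\,(2\operatorname{Re}D\alpha-Z)\le C.$$
This bounds the second term of \eqref{osc}.
\end{proof}

\section{The critical value and proof of Theorem \ref{main}(3) and (4)}

We call a sequence of functions $\varphi_m$ \emph{bounded in measure} if the measure of $\{|\varphi_m|>R\}$ tends to zero as $R\to\infty$, uniformly in $m$. Multiplication by such a sequence preserves convergence to zero in measure.

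\begin{proof}[Proof of Theorem \ref{main}(3)]
Assume \eqref{crit}. Let $h_m$ be as in \eqref{hm} and put $f_m=h_m^{-1}h_0$. By Proposition \ref{Lp}(2), it suffices to bound the increasing sequence $\int_M\tr f_m$. This reduction is the only use of $n\le4$. Suppose that the sequence tends to infinity.

\emph{Step 1: an isotropic subsheaf.} Put $\nu=\lambda-C_0-1$ and $v_m=(L_{h_m}-\nu)^{-1}h_m>0$. We use the notation $t_m,X_m,\theta_m$ of Proposition \ref{degen}. By \eqref{square}, $G_\nu(v_m)\ge h_m$, so $\int_M\tr_{v_m}h_m\le r(\lambda_E-\nu)$. Lemma \ref{coerc} gives
$$\langle v_m,v_m\rangle_{h_m}\le\langle h_m,v_m\rangle_{h_m}\le\sqrt r\,\langle v_m,v_m\rangle_{h_m}^{1/2}.$$
Thus $\int_M\tr_{h_m}v_m\le r$, and $\theta_m$ is bounded in $L^1$. From $\tr f_m\le t_m\tr_{h_m}v_m$ we get $\int_M\tr f_m\le rt_m$. Hence $t_m\to\infty$, and $\|X_m\|_{L^3}\le C$ by Proposition \ref{Lp}(1). Proposition \ref{degen} provides a saturated $P$-isotropic subsheaf $\cF$ with projection $\pi$. We pass to the subsequence given there.

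\emph{Step 2: a test metric.} Let $\chi\ge0$ be a nonzero bump function supported where $\cF$ is a subbundle. Define a smooth tensor $P'\ge0$ by $P'(s)=\chi|(1-\pi)s|^2$. A $P'$-isotropic subsheaf maps to zero in $E/\cF$ over an open set. Since $E/\cF$ is torsion-free, that subsheaf lies in $\cF$. Thus $\lalg_{P'}\le\lalg_P<\lambda$, while $\lan_{P'}=-\infty$.

Choose $c>0$ with $\lambda-c>\lalg_P$. Part (2) of the theorem, applied to $P'$ and $\lambda-c$, gives a metric $u$ with
\begin{equation}\label{u}
G_\lambda(u)=P'-cu.
\end{equation}
Moreover, $t_m^{-1}\tr_{h_m}P'=\chi\tr((1-\pi)X_m)\to0$ in $L^2$.

\emph{Step 3: the contradiction.} Choose metrics $\tilde v_m$ with $(L_{h_m}-\lambda)\tilde v_m>0$. We apply Lemma \ref{log} to the triple $(h_m,\tilde v_m,u/t_m)$, with measurably chosen eigenvectors. Its constants do not depend on $m$, and we omit $m$ from the notation $x_a,e_a,y,J,\varrho$.

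Put $w_a=u(e_a)/t_m$. The sum $\sum_aw_a$ is uniformly comparable with $\tr X_m$. So it is bounded in $L^1$ and does not tend to zero in measure. Let $j$ be the largest index for which $w_j$ does not tend to zero in measure. Along a subsequence, $w_j\ge\eps_0$ on a set of measure at least $\eps_0$, for some fixed $\eps_0>0$. Also
$$\delta_m:=\sum_{a>j}w_a+t_m^{-1}\tr_{h_m}P'\to0\quad\text{in measure}.$$
Choose $\tau=\tau_m\in(0,1]$ tending to zero so slowly that $\delta_m/\tau_m\to0$ in measure.

Rescale $\tilde v_m$ by a constant so that $\int_M\log x_j=0$; this does not change the $e_a$. By \eqref{osc}, $\log x_j$ is bounded in $L^1$. Hence $y\ge x_j(1+x_j)^{-2}w_j$ has a fixed positive lower bound on a set of measure at least $\eps_0/2$. Using \eqref{osc} again, we find that $\int_M\log y\ge-C$ and that $1/y$ is bounded in measure.

Since $x_a\le x_j$ for $a\le j$, the definitions and \eqref{u} give
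$$y\varrho\le\tau_m^2x_j^3\sum_{a\le j}w_a+\frac{\delta_m}{\tau_m},\qquad0\le y(J+c)\le\frac{\delta_m}{\tau_m}.$$
Thus $\varrho\to0$ and $J\to-c$ in measure. As $J$ is uniformly bounded, \eqref{J} gives $-c\ge0$ in the limit. This is a contradiction.
\end{proof}

The example for part (4) is modelled on the classical singular solution of the Gelfand equation and on the Hardy inequality argument of Brezis and V\'azquez \cite{BV97}.

\begin{proof}[Proof of Theorem \ref{main}(4)]
Let $M$ be a torus of dimension $n\ge5$ with $\omega_g=\sqrt{-1}\sum dz^i\wedge d\bar z^i$. Let $E=\mathcal O^{\oplus r}$, with its standard metric $I$. Then $\lambda_E^-=0$. Choose a smooth function $\varphi$ that equals $|z|^2$ near the origin and is positive elsewhere. For $\lambda<0$ put
$$b=-\varphi\,(\lambda+\Delta\log\varphi),\qquad P=bI.$$
Near the origin $b=-\lambda|z|^2-(n-1)$. So $P$ is smooth, and it is definite near the origin. Hence $\lalg_P=-\infty$. For $\eps>0$,
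$$G_\lambda\big((\varphi+\eps)I\big)=\Big(-\Delta\varphi+\frac{|\p\varphi|^2}{\varphi+\eps}-\lambda(\varphi+\eps)\Big)I\le P-\lambda\eps I.$$
If $\mu(k)>\lambda$, it follows that $\int_M\tr_k(P-\lambda\eps I)\ge0$ for all $\eps>0$. Thus $\lan_P\le\lambda$, and \eqref{crit} holds.

Hardy's inequality on $\mathbb C^n$ states that $\int|\p\psi|^2\ge\frac{(n-1)^2}4\int\psi^2/|z|^2$ for real $\psi$ with compact support. For $n\ge5$ its constant is at least $n-1$. Localizing with cutoff functions satisfying $\chi_1^2+\chi_2^2=1$, we can therefore fix $\lambda$ so negative that
\begin{equation}\label{hardy}
\int_M\Big(|\p\psi|^2+\frac b\varphi\psi^2\Big)\ge\int_M\psi^2\qquad\text{for all }\psi\in W^{1,2}(M).
\end{equation}

Suppose that $h$ solves \eqref{E}. Let $s$ be a constant section with $I(s)=1$ and put $w=h(s)>0$. By \eqref{boch} and $|\p w|^2\le w|\nabla^hs|_h^2$, we have $-\Delta\log w\le\lambda+b/w$. Away from the origin, $\psi=w/\varphi-1$ thus satisfies
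$$-\Delta\psi\le-\frac w\varphi\,\Delta\log\frac w\varphi\le\frac w\varphi\Big(\frac bw-\frac b\varphi\Big)=-\frac b\varphi\,\psi.$$
Near the origin $\psi=O(|z|^{-2})$ and $d\psi=O(|z|^{-3})$, so $\psi^+\in W^{1,2}$. Multiply the inequality by $\psi^+$ and integrate outside the ball of radius $\eps$. The boundary term is $O(\eps^{2n-6})$. Letting $\eps\to0$ and using \eqref{hardy}, we get $\psi^+=0$. This is impossible, since $\psi\to+\infty$ at the origin.
\end{proof}

\section{Proofs of Theorem \ref{semi} and Corollary \ref{cor}}

We use the Kobayashi--Hitchin correspondence: a bundle on a compact Gauduchon manifold has a Hermitian-Einstein metric if and only if it is polystable \cite{UY86,LY87,LT95}. Note also that $P\ge0$ implies $\lan_P=-\infty$, and that isotropic vectors of a semi-positive $P$ lie in its kernel.

\begin{proof}[Proof of Theorem \ref{semi}]
Suppose the splitting is given. Then $P=P|_{E'}\oplus0$. Theorem \ref{main}(2) gives a solution on $E'$, and its direct sum with a Hermitian-Einstein metric on $E''$ solves \eqref{E}.

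Conversely, let $h$ be a solution. For a nonzero torsion-free quotient $\cQ=E/\cF$, formula \eqref{CW} gives
$$\rk(\cQ)(\lambda_\cQ-\lambda)=\int_M\left(\tr\big((1-\pi)h^{-1}P\big)+|\bp\pi|_h^2\right)\ge0.$$
So $\lambda\le\lambda_E^-$. If $\lambda<\lambda_E^-$, take $E'=E$ and use Theorem \ref{main}(1). If $\lambda=\lambda_E^-$, choose $\cQ$ with $\lambda_\cQ=\lambda$ by Lemma \ref{attain}. Then $E=\cF\oplus\cF^\perp$ holomorphically, and $\cF^\perp$ is $P$-isotropic. The metric $h$ is Hermitian-Einstein on $\cF^\perp$, so this summand is polystable of slope $\lambda$. On $\cF$, the metric $h$ solves \eqref{E} for $P|_\cF$. Induction on the rank gives the splitting.

For uniqueness, let $\lambda<\lambda_E^-$. Let $h$ be the largest solution and $k$ any solution, so that $W=k^{-1}h\ge1$. Integrating the case $\sigma=1$ of Lemma \ref{trace} gives
$$0=\int_M\left(|W^{-1/2}\bp W|_h^2+\tr\big(k^{-1}P(W-1)\big)\right).$$
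Both terms are nonnegative, so both vanish. Thus $W$ is holomorphic and $k$-Hermitian, hence parallel, and the image of $W-1$ is a $P$-isotropic direct summand. If it were nonzero, we would have $\lalg_P\ge\lambda_E^->\lambda$, contrary to Theorem \ref{main}(1). Hence $k=h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) By Theorem \ref{main}, solvability for all $\lambda<\lambda_E^-$ is equivalent to $\lalg_P=\lan_P=-\infty$. If $P$ is not semi-positive, there is a smooth section $s$ with $\int_MP(s)<0$. The metric defined by $k^{-1}=ss^*+\eps h_0^{-1}$ then has $\int_M\tr_kP<0$ for small $\eps>0$, so $\lan_P\ge\mu(k)>-\infty$. Hence $\lan_P=-\infty$ exactly when $P\ge0$. Uniqueness is part of Theorem \ref{semi}.

(2) Here $\lambda_E^-=\lambda_E$, and $\mu(k)\ge\lambda_E$ by Lemma \ref{trace}. A solution $h$ with $\lambda<\lambda_E$ therefore gives
$$\int_M\tr_kP\ge(\lambda_E-\lambda)\int_M\tr_kh>0.$$

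Conversely, suppose that $c:=r^{-1}\int_M\tr_kP>0$. By \eqref{box}, $(L_k-\lambda_E)(k\psi)=-k\Box\psi$. If this vanishes, then pairing with $k\psi$ shows that $\psi$ is parallel, hence scalar because $E$ is simple. The operator has index zero and its image lies in the hyperplane $\{u\mid\int_M\tr_ku=0\}$, so the image equals that hyperplane. Write $P=ck+(L_k-\lambda_E)u$. For large $t$ and $\lambda=\lambda_E-c/(2t)$, homogeneity and Taylor expansion give
$$G_\lambda(tk+u)=(L_k-\lambda_E)u+\frac c2k+O(t^{-1})<P.$$
So $tk+u$ is a subsolution, and Theorem \ref{uniform} applies.
\end{proof}

\end{document}
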